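\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, enumitem}
\usepackage[cm]{fullpage}
\usepackage[capitalise]{cleveref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Bn}{M_n(\B)}
\newcommand{\Halln}{M_n^{\mathrm{S}}(\B)}
\newcommand{\J}{\mathscr{J}}
\newcommand{\rk}{\mathbf{d}}
\newcommand{\genset}[1]{\langle #1 \rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Minimal generating sets for Hall matrices by an exchange argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In this paper, we give a short proof of the theorem of Hivert, Mitchell,
  Smith, and Wilson that describes the minimal generating sets for the monoid
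  of $n\times n$ Hall matrices, in every dimension. The central step is a
  single exchange in a cover of a matrix by rectangles. Devadze's Theorem on
  the monoid of all boolean matrices, on which the original proof depends, is
  obtained here as a consequence. The only result that we use without proof is
  Hall's Marriage Theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we are concerned with generating two monoids of matrices over the
boolean semiring $\B=\{0,1\}$, in which $1+1=1$. The first is the monoid $\Bn$
of all $n\times n$ matrices. The second is its submonoid $\Halln$ of \defn{Hall
matrices}, those having a $1$ wherever some permutation matrix does; for
background see~\cite{Butler, GV, Schwarz}. Throughout, monoids are generated as
semigroups. A generating set for $M$ is \defn{minimal} if it has the least
possible cardinality, and this cardinality is denoted by $\rk(M)$.

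Devadze~\cite{Devadze} stated in 1968 that a minimal generating set for $\Bn$
can be assembled from generators of the symmetric group, an elementary matrix,
one matrix from each prime $\J$-class, and the matrix $F$ obtained by deleting a
$1$ from the identity. (These terms are defined in \cref{sec:prelim}.) A proof
was published by Konieczny~\cite{Konieczny} in 2011. Prime matrices, and
factorisations into prime and elementary matrices, have also been studied by de
Caen and Gregory~\cite{CG}, Cho~\cite{Cho}, and Marenich~\cite{Marenich}.

Hivert, Mitchell, Smith, and Wilson~\cite[Theorem 3.4.1]{HMSW} showed that the
minimal generating sets for $\Halln$ arise from those for $\Bn$ by discarding
the generator similar to $F$. This is the theorem that we reprove. The computer
enumerations in~\cite{HMSW}, and the results there on other monoids, are not
considered.

The difficulty is that the factors of a Hall matrix need not be Hall. The proof
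in~\cite{HMSW}, which is the only one we know of, separates trim from non-trim
matrices. It factorises a trim matrix using de Caen and Gregory's description of
the maximal row spaces, and repairs the factorisation so that the left factor
has no zero column. It then repeatedly lowers a ``deficiency'' of the left
factor, defined through maximal violators of Hall's condition in its core. At
each stage a permutation inside the right factor is rebuilt along its cycles,
and both factors are checked against the $\J$-relation of $\Halln$. Minimality
is then derived from Devadze's Theorem.

We start instead from an arbitrary factorisation $A=BC$ into non-units, where
$A$ contains the identity, and count the indices $k$ with $B_{kk}=C_{kk}=1$. Any
failure of Hall's condition, in either factor, gives an exchange that increases
this count. The exchange also covers some entry of $A$ twice, so the new factors
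are automatically non-units. Thus a factorisation with the largest count has two
Hall factors. No row spaces, cores, maximal violators, or cycle decompositions
are needed, and neither is Devadze's Theorem.

Several ingredients are borrowed. Repairing a failure of Hall's condition with
rows of $A$ and unit vectors is an idea of~\cite[Lemma 3.4.8]{HMSW}. Comparing
numbers of $1$s, and the deletion of an entry in \cref{lem:descent}, also come
from that paper; see~\cite[Lemmas 3.3.3 and 3.4.5]{HMSW}. Reading a
factorisation as a cover by rectangles is standard in the theory of boolean rank
(see the survey~\cite{Parnas}), and we claim no originality for the routine
\cref{lem:BDC,lem:basic}. Our contribution is the extremal argument of
\cref{lem:exchange} and the resulting route to both theorems.

In \cref{sec:prelim} we fix notation and record some basic facts. In
\cref{sec:hall} we determine all generating sets for $\Halln$. Finally, in
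\cref{sec:full} we compare minimal generating sets for $\Halln$ and $\Bn$, which
completes the proof of~\cite[Theorem 3.4.1]{HMSW} and yields Devadze's Theorem.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Matrices and covers}

Write $[n]=\{1,\ldots,n\}$. We identify $A\in\Bn$ with the set of positions of
its $1$s, so that $A\subseteq[n]\times[n]$ and $|A|$ is the number of $1$s. The
rows $A_{i*}$ and columns $A_{*j}$ are then subsets of $[n]$. We write $I$ for
the identity matrix and $S_n$ for the group of permutation matrices.

Multiplication respects inclusion. So if $B$ and $C$ contain permutation
matrices $\beta$ and $\gamma$, then $BC$ contains both $B\gamma$ and $\beta C$.
Hence $BC$ is Hall, and
\begin{equation}\label{eq:count}
  |BC|\geq\max(|B|,|C|)\qquad\text{for all } B,C\in\Halln.
\end{equation}

A \defn{rectangle} is a set $R\times S$ with $R,S\subseteq[n]$. A \defn{cover}
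of $A$ of length $r\geq0$ is a sequence of pairs $(R_k,S_k)$, $k\in[r]$, such
that $A$ is the union of the rectangles $R_k\times S_k$. Since
\[
  BC=\bigcup_{k=1}^n B_{*k}\times C_{k*},
\]
a factorisation $A=BC$ is the same thing as a cover of $A$ of length $n$, with
$R_k=B_{*k}$ and $S_k=C_{k*}$. Here $B$ is Hall precisely when the sets $R_k$
have distinct representatives, and $C$ is Hall precisely when the sets $S_k$ do.

\begin{thm}[Hall's Marriage Theorem~\cite{Hall}]\label{thm:marriage}
  If finite sets $R_1,\ldots,R_r$ have no system of distinct representatives,
  then there is $K\subseteq[r]$ such that $R=\bigcup_{k\in K}R_k$ satisfies
  $|R|<|K|$.
\end{thm}

When the sets $R_k$ come from a cover of $A$, we will trade the rectangles
indexed by $K$ for the $|R|$ rows indexed by $R$. This leaves the union equal to
$A$, because
\begin{equation}\label{eq:trade}
  \bigcup_{k\in K}R_k\times S_k\ \subseteq\
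  \bigcup_{i\in R}\{i\}\times A_{i*}\ \subseteq\ A.
\end{equation}

\subsection{Units, primes, and elementary matrices}

The matrices \defn{similar} to $A$ are the products $\alpha A\beta$ with
$\alpha,\beta\in S_n$. The \defn{$\J$-class} of $A$ consists of the matrices
generating the same two-sided ideal of $\Bn$ as $A$. A non-unit of $\Bn$ is
\defn{prime} if it is not a product of two non-units of $\Bn$; this property is
invariant under similarity.

We set $F=I\setminus\{(1,1)\}$ and, for $n\geq2$, $E=I\cup\{(2,1)\}$. The
matrices similar to $E$ are called \defn{elementary}. They are exactly the Hall
matrices with $n+1$ ones. None of them is prime, since $E=E^2$.

\begin{lemma}\label{lem:basic}
  Let $A=A_1\cdots A_m$ in $\Bn$. Then the following hold:
  \begin{enumerate}[label={\rm (\roman*)}]
    \item $A\in S_n$ if and only if every $A_i\in S_n$; in particular, $S_n$ is
      the group of units;
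    \item if $A$ is prime, then exactly one $A_i$ is a non-unit, and it is
      similar to $A$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \textbf{(i).} A rectangle inside a permutation matrix has at most one element.
  So if $BC\in S_n$, then the $n$ rectangles $B_{*k}\times C_{k*}$ are the $n$
  single entries of $BC$, and $B,C\in S_n$. Now use induction on $m$. The
  converse is clear.

  \textbf{(ii).} Some factor is a non-unit. If two were, then by (i) cutting the
  product between them would express $A$ as a product of two non-units.
\end{proof}

If $Q$ lies in the $\J$-class of a prime $A$, then $Q$ is a non-unit by (i), and
$A=UQV$ for some $U,V\in\Bn$. By (ii), $Q$ is similar to $A$. The \defn{prime
$\J$-classes} are therefore just the similarity classes of prime matrices.

\section{Boolean matrix monoids}

From now on $n\geq2$. For $n=1$ the two monoids are $\{I\}$ and $\{I,F\}$, and
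each is its own unique generating set.

\subsection{Hall matrices}
\label{sec:hall}

This section is devoted to the following description of the generating sets for
$\Halln$.

\begin{thm}\label{thm:hall}
  Every prime matrix is Hall. A set $X\subseteq\Halln$ generates $\Halln$ if and
  only if it contains:
  \begin{enumerate}[label={\rm (\alph*)}]
    \item a generating set for $S_n$;
    \item an elementary matrix; and
    \item a matrix from every prime $\J$-class of $\Bn$.
  \end{enumerate}
  The minimal generating sets for $\Halln$ are precisely the sets
  $G\cup\{E'\}\cup P$, where $G$ is a minimal generating set for $S_n$, $E'$ is
  elementary, and $P$ consists of one matrix from each prime $\J$-class.
\end{thm}

The heart of the proof is that a Hall matrix which factorises non-trivially in
$\Bn$ already does so in $\Halln$.

\begin{lemma}\label{lem:exchange}
  If a Hall matrix $A$ is a product of two non-units of $\Bn$, then it is a
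  product of two non-units of $\Halln$.
\end{lemma}
\begin{proof}
  After permuting columns, we may assume that $I\subseteq A$. Given a
  factorisation $A=BC$, with cover $(R_k,S_k)$, call an index $k$
  \defn{anchored} if $(k,k)\in R_k\times S_k$. Among the factorisations into two
  non-units, choose one with the most anchored indices. We claim that $B$ and
  $C$ are Hall. By transposition it is enough to consider $B$.

  Suppose that $B$ is not Hall, and take $K$ and $R$ as in \cref{thm:marriage}.
  Since $|R|<|K|$, there is an injection $f:R\to K$ fixing $R\cap K$ pointwise,
  and there is some $z\in K\setminus f(R)$. Note that $z\notin R$. Define
  \[
    (R'_k,S'_k)=
    \begin{cases}
      (\{i\},A_{i*}) & \text{if } k=f(i) \text{ with } i\in R,\\
      (\{k\},\{k\})  & \text{if } k\in K\setminus f(R),\\
      (R_k,S_k)      & \text{if } k\notin K.
    \end{cases}
  \]
  All of these rectangles lie in $A$, and by~\eqref{eq:trade} those of the first
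  and third kinds already cover $A$. So we have a factorisation $A=B'C'$ in
  which $(z,z)$ lies in the $z$th rectangle and in at least one other. Hence row
  $z$ of $B'$ and column $z$ of $C'$ each contain at least two $1$s, and $B'$
  and $C'$ are non-units.

  Anchored indices outside $K$ are unaffected. An anchored index $k\in K$
  belongs to $R\cap K$, so its new rectangle is $\{k\}\times A_{k*}$ and it
  remains anchored. Finally, $z$ was not anchored, as $z\notin R$, but it is
  now. This contradicts the choice of $B$ and $C$.
\end{proof}

\begin{exa}\rm
  One exchange, with $K=\{2\}$ and $R=\varnothing$, takes the first of the
  following factorisations to the second:
  \[
    \mat1111=\mat1010\mat1100=\mat1011\mat1101.
  \]
\end{exa}

We will argue by induction on the number of $1$s. The next lemma handles the
case in which a factor has as many $1$s as the product.

\begin{lemma}\label{lem:descent}
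  Let $A=BC$, where $B,C\in\Halln$, $B$ is a non-unit, and $|C|=|A|$. Then
  $A=E'A'$ for an elementary matrix $E'$ and a Hall matrix $A'$ with $|A'|<|A|$.
\end{lemma}
\begin{proof}
  Let $\beta\subseteq B$ be a permutation matrix. Then $\beta C\subseteq A$, and
  equality holds by counting, so $A=(B\beta^{-1})A$. As $B\beta^{-1}$ properly
  contains $I$, it contains some $(j,i)$ with $j\neq i$, and therefore
  $A_{i*}\subseteq A_{j*}$.

  Let $\alpha\subseteq A$ be a permutation matrix, and let $(i,c)$ be its entry
  in row $i$. Then $(j,c)\in A\setminus\alpha$, so $A'=A\setminus\{(j,c)\}$ is
  Hall. Left multiplication by $E'=I\cup\{(j,i)\}$ adds row $i$ of $A'$ to row
  $j$, which restores exactly the deleted entry.
\end{proof}

To see that prime matrices are Hall, we use an analogue of the rank normal form
of a matrix over a field. It will be needed again in \cref{sec:full}.

\begin{lemma}\label{lem:BDC}
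  Every $A\in\Bn$ can be written as $BDC$ with $B,C\in\Halln$ and $D\subseteq I$.
\end{lemma}
\begin{proof}
  Take a cover $(R_k,S_k)$ of $A$ of least length $r$. The rows of $A$ give a
  cover, so $r\leq n$. The sets $R_k$ have distinct representatives, since
  otherwise \cref{thm:marriage} and~\eqref{eq:trade} would give a shorter cover.
  Let $B$ be the Hall matrix whose columns are $R_1,\ldots,R_r$, followed by the
  singletons of the $n-r$ points that are not representatives. Dually, there is
  a Hall matrix $C$ whose first $r$ rows are $S_1,\ldots,S_r$. Then $A=BDC$ for
  $D=\{(k,k):k\in[r]\}$.
\end{proof}

\begin{cor}\label{cor:factors}
  If $A=A_1\cdots A_m$ in $\Bn$ is a unit, prime, or elementary, then every
  $A_i$ is Hall.
\end{cor}
\begin{proof}
  If some $A_i$ is not Hall, then \cref{lem:BDC} gives $A=UDV=(UD)(DV)$ for some
  $U,V\in\Bn$ and $D\subsetneq I$. By \cref{lem:basic}(i), $UD$, $DV$, and $A$
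  are non-units, and so $A$ is not prime either. Moreover, $A$ has a cover of
  length $|D|<n$. No elementary matrix has such a cover, because a rectangle
  inside $E$ contains at most one diagonal entry.
\end{proof}

\begin{proof}[Proof of \cref{thm:hall}]
  Prime matrices are Hall by \cref{cor:factors} with $m=1$.

  Suppose that $X$ satisfies (a)--(c), so that $\genset{X}$ contains all units,
  elementary matrices, and primes. We show by induction on $|A|$ that it
  contains every Hall matrix $A$. We may assume that $A$ is neither a unit nor
  prime. By \cref{lem:exchange}, $A=BC$ for Hall non-units $B$ and $C$. If both
  have fewer $1$s than $A$, then the induction hypothesis applies to both.
  Otherwise, by~\eqref{eq:count}, one of them has exactly $|A|$ ones. Then
  \cref{lem:descent} or its transpose writes $A$ as a product, in some order, of
  an elementary matrix and a Hall matrix with fewer $1$s. In either case
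  $A\in\genset{X}$.

  Conversely, suppose that $X$ generates $\Halln$. Conditions (a) and (c) follow
  from parts (i) and (ii) of \cref{lem:basic}. In an expression for $E$ as a
  product of elements of $X$, some factor is a non-unit and so has more than $n$
  ones. By~\eqref{eq:count} it has at most $n+1$, so it is elementary, giving
  (b).

  The last assertion follows because $S_n$, the set of elementary matrices, and
  the prime $\J$-classes are pairwise disjoint subsets of $\Halln$.
\end{proof}

\subsection{The full boolean matrix monoid}
\label{sec:full}

It remains to relate the minimal generating sets for the two monoids.

\begin{thm}\label{thm:full}
  The minimal generating sets for $\Bn$ are precisely the sets $X\cup\{F'\}$,
  where $X$ is a minimal generating set for $\Halln$ and $F'$ is similar to $F$.
  In particular, $\rk(\Bn)=\rk(\Halln)+1$.
\end{thm}
\begin{proof}
  Such a set generates every Hall matrix and every matrix
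  $I\setminus\{(k,k)\}$, and hence every $D\subseteq I$. By \cref{lem:BDC}, it
  generates $\Bn$.

  Now let $Y$ be a minimal generating set for $\Bn$, and put $X=Y\cap\Halln$. By
  \cref{cor:factors}, $\genset{X}$ contains all units, primes, and elementary
  matrices, so $\genset{X}=\Halln$ by \cref{thm:hall}. As $F$ is not Hall,
  $Y\neq X$. Together with the first paragraph, this gives
  \[
    \rk(\Halln)+1\leq|X|+1\leq|Y|\leq\rk(\Halln)+1.
  \]
  Thus the sets in the statement are minimal, $X$ is minimal, and $Y=X\cup\{Z\}$
  for a single matrix $Z$. We must show that $Z$ is similar to $F$.

  The matrices with no zero row are closed under multiplication, and include the
  elements of $X$ but not $F$. Hence $Z$ has a zero row, and dually a zero
  column. So $Z$ is similar to a matrix $Z'$ whose first row and first column
  are zero; that is, $Z'=FZ'F$. Since $F\notin\genset{X}$, we have $F=UZ'V$ for
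  some $U,V\in\Bn$, and therefore
  \[
    F=(FUF)\,Z'\,(FVF).
  \]
  The first row and column of $F$, and of each of these three factors, are zero.
  Deleting them leaves a factorisation of the identity of $M_{n-1}(\B)$. By
  \cref{lem:basic}(i), what remains of $Z'$ is a permutation matrix, and so $Z$
  is similar to $F$.
\end{proof}

Combining \cref{thm:hall,thm:full} gives both assertions
of~\cite[Theorem 3.4.1]{HMSW}. It also gives Devadze's Theorem, in the
strengthened form of~\cite[Theorem 3.1.10]{HMSW}: the minimal generating sets
for $\Bn$ are exactly the sets $G\cup\{E',F'\}\cup P$, with $G$, $E'$, $F'$, and
$P$ as above.

\end{document}
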